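\documentclass[prd,11pt,aps,notitlepage,nofootinbib,amssymb,amsmath]{revtex4-1}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eq}[1]{(\ref{#1})}

\begin{document}

\title{Edge states of Dirac fermions in a cylinder of arbitrary cross section under magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study free Dirac fermions of mass $M<0$ confined by MIT boundary conditions to a cylinder whose cross section is any smooth simply connected region of perimeter $L$. The magnetic field is parallel to the axis and has an arbitrary profile. We prove that each edge state carries an integer winding number, which replaces the angular momentum of the circular cylinder and strictly orders the edge levels. This number controls the mass of the state. At zero field the $n$th edge mass obeys $1/\varepsilon_n+1/|M|\leqslant L/(\pi n)$ for all $n$ and $M$. Hence it exceeds $\pi n/L$, it cannot appear before $|M|=2\pi n/L$, and no cross section supports more edge states than the circle of the same perimeter. In a magnetic field the bound acquires a term proportional to the flux. The constants are optimal for every $n$.
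\end{abstract}

\maketitle

\section{Introduction}

A Dirac fermion in a cavity with MIT boundary conditions can be bound to the wall if its mass $M$ is negative. Chernodub and Gongyo~\cite{CG} found these edge states in a circular cylinder of radius $R$, whose bulk spectrum had been obtained in Ref.~\cite{AW}. They showed that new edge states emerge at the thresholds $|M|=n/R$, $n=1,2,\dots$. They also found that, in a uniform axial field of flux $\phi_B$, the edge masses tend to
\begin{equation}
\frac1R\left|\mu_m-\frac{\phi_B}{\phi_0}\right|,\qquad \mu_m=m+\frac12,\qquad \phi_0=\frac{2\pi}{e},
\label{eq:CG}
\end{equation}
as $M\to-\infty$. Their analysis rests on the conservation of the angular momentum $\mu_m$.

Without circular symmetry the edge spectrum is understood mainly in the limit $M\to-\infty$ at fixed shape. There it is governed by the Dirac operator of the wall~\cite{ALR,MOP}, and at zero field the $n$th edge mass of a cylinder of perimeter $L$ tends to $(2n-1)\pi/L$. At finite $M$, Duran, Mas and Sanz-Perela~\cite{DMS} related the first threshold to an inequality for holomorphic functions and showed that the disk is optimal for it at fixed area. For $M\geqslant0$ there are no edge states. In that case the lowest level was bounded through the area in Ref.~\cite{BFSVgap}, and Ammari and Qiu~\cite{AQ} recently proved that the disk minimizes it. Strong magnetic fields were treated in Ref.~\cite{BLRS}. We are not aware of a shape-independent estimate for the higher edge levels at finite mass, or for their number.

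In this paper we obtain such estimates for every smooth simply connected cross section, every $M<0$ and every axial field. We prove three statements.

(i) The edge levels of the transverse Hamiltonian are nondegenerate. Each has an integer winding number $w$, and $w$ increases strictly with the level.

(ii) An edge level $\varepsilon\geqslant0$ with winding number $w$ satisfies
\begin{equation}
\pi w\left(1+\frac{\varepsilon}{|M|}\right)\leqslant \varepsilon L+2\pi\Phi_+ ,
\label{eq:main}
\end{equation}
where $\Phi_+$ is the flux of the positive part of the field in units of $\phi_0$. At zero field the $n$th edge mass therefore obeys
\begin{equation}
\frac1{\varepsilon_n}+\frac1{|M|}\leqslant\frac{L}{\pi n}.
\label{eq:zero}
\end{equation}

(iii) These bounds are optimal at both ends of the mass range. At the threshold of the $n$th level, Eq.~\eq{eq:zero} is saturated by the circular cylinder. As $M\to-\infty$ it is saturated, including the term $1/|M|$, by a chain of $n$ equal circular cylinders joined by thin necks. The same chain saturates the flux term in Eq.~\eq{eq:main}.

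Thus the thresholds of Ref.~\cite{CG} are the extremal case of a general inequality, and Eq.~\eq{eq:CG} has a counterpart at finite mass and arbitrary shape. The chain also shows that the limit $(2n-1)\pi/L$ is not uniform in the shape: the best universal lower bound is $n\pi/L$.

Several of our tools come from earlier work. The stream function of the Dirac current and the identity behind Eq.~\eq{eq:weight} below were used in Ref.~\cite{AQ} to prove that the lowest level at $M\geqslant0$ is simple. Holomorphic trial functions appear in Refs.~\cite{BLRS,ABLO}, and flux integrals around the zeros of a Dirac spinor in Ref.~\cite{Zhang}. Bounding a topological charge by completing squares goes back to Bogomolny~\cite{Bog}. Equation~\eq{eq:zero} is analogous to the Hersch--Payne--Schiffer inequality for Steklov eigenvalues~\cite{HPS}, which is also saturated by $n$ equal disks~\cite{GP}. The new ingredients are the ordering argument of Sec.~\ref{sec:order} and the weights of Sec.~\ref{sec:weights}.

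The paper is organized as follows. Section~\ref{sec:edge} introduces the winding number and proves (i). Section~\ref{sec:bound} proves Eq.~\eq{eq:main}. Section~\ref{sec:spectrum} derives the consequences for the spectrum and for thermodynamics, and proves (iii). We conclude in Sec.~\ref{sec:concl}.

\section{Edge states and their winding numbers}
\label{sec:edge}

\subsection{Dirac equation in the cylinder}

Let the cross section $\Sigma$ be a bounded simply connected region of the $(x,y)$ plane with a smooth boundary of length $L$. We call $\partial\Sigma$ the wall and write its outward normal as ${\bs n}=(\cos\vartheta,\sin\vartheta)$. The field ${\bs B}=(0,0,B(x,y))$ is smooth up to the wall and may change sign. We set $\hbar=c=1$ and
\begin{equation}
{\bs a}=e{\bs A},\qquad b=\partial_xa_y-\partial_ya_x=eB,\qquad
\Phi_\pm=\frac1{2\pi}\int_\Sigma\max(\pm b,0)\,d^2x .
\end{equation}

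The Hamiltonian and the MIT condition are
\begin{equation}
H=H_\perp+\alpha_zk_z,\qquad H_\perp={\bs\alpha}_\perp\cdot(-i{\bs\nabla}-{\bs a})+\beta M,\qquad
-i\beta\,{\bs\alpha}\cdot{\bs n}\,\psi\big|_{\partial\Sigma}=\psi .
\end{equation}
The matrix $\beta\Sigma_z$, with $\Sigma_z$ the spin matrix, commutes with $H_\perp$ and preserves the boundary condition. The matrix $\alpha_z$ also preserves the boundary condition, but it anticommutes with $H_\perp$ and with $\beta\Sigma_z$. It is therefore enough to diagonalize $H_\perp$ in the sector $\beta\Sigma_z=1$. Each eigenvalue $\varepsilon$ in this sector gives one particle and one antiparticle branch,
\begin{equation}
E=\pm\sqrt{k_z^2+\varepsilon^2}.
\end{equation}
We call $\varepsilon$ a level and $|\varepsilon|$ its mass. An edge level is a level with $|\varepsilon|<|M|$. For the circle these are exactly the edge states of Ref.~\cite{CG}.

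In the Dirac representation the spinors of this sector are $\psi=(u,0,0,iv)^T$. Let ${\bs D}={\bs\nabla}-i{\bs a}$ and $D_\pm=D_x\pm iD_y$. For $M<0$ the eigenvalue problem reads
\begin{equation}
D_+u=p\,v,\qquad D_-v=q\,u,\qquad v\big|_{\partial\Sigma}=e^{i\vartheta}u\big|_{\partial\Sigma},
\label{eq:Dirac}
\end{equation}
where
\begin{equation}
p=|M|-\varepsilon,\qquad q=|M|+\varepsilon,\qquad \nu=\sqrt{pq}.
\end{equation}
For an edge level both $p$ and $q$ are positive.

We use two standard facts. First, the problem~\eq{eq:Dirac} is self-adjoint and elliptic, so its spectrum is discrete and its eigenfunctions are smooth up to the wall. This is known at $M=0$, ${\bs a}=0$~\cite{BFSVsa,AQ}, and the mass and the field add only smooth terms of order zero. Second, a nontrivial solution cannot vanish to infinite order at an interior point~\cite{Baer}. At a common zero of $u$ and $v$ the leading Taylor terms solve the free massless equation. With $Z=x+iy$ measured from the zero, this gives
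\begin{equation}
u=C_0Z^\ell+O(|Z|^{\ell+1}),\qquad v=C_1\bar Z^\ell+O(|Z|^{\ell+1}),
\label{eq:zeros}
\end{equation}
with $\ell\geqslant1$ and $(C_0,C_1)\neq(0,0)$. In particular, such zeros are isolated.

\subsection{Behavior at the wall}

For any smooth $U$ and $V$,
\begin{equation}
(\partial_x-i\partial_y)(\bar UV)=\overline{D_+U}\,V+\bar U\,D_-V .
\label{eq:Leibniz}
\end{equation}
Take an edge state and regard $\bar uv=j_x+ij_y$ as a vector ${\bs j}$. With $U=u$ and $V=v$, the left side of Eq.~\eq{eq:Leibniz} is ${\rm div}\,{\bs j}+i\,{\rm curl}\,{\bs j}$, while the right side is real. Since $\Sigma$ is simply connected, ${\bs j}={\bs\nabla}X$ for a real function $X$. On the wall ${\bs j}=|u|^2{\bs n}$, so $X$ is constant there and we may set it to zero. Thus
\begin{equation}
\Delta X=q|u|^2+p|v|^2\geqslant0,\qquad X\big|_{\partial\Sigma}=0,\qquad \partial_nX\big|_{\partial\Sigma}=|u|^2 .
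\label{eq:X}
\end{equation}
The function $X$ is subharmonic and not constant. The maximum principle gives $X<0$ inside $\Sigma$, and Hopf's lemma gives $\partial_nX>0$ at every point of the wall. Therefore {\it an edge state vanishes nowhere on the wall}.

It follows that every edge level is nondegenerate. Otherwise a linear combination of two eigenfunctions would have $u=0$ at a chosen point of the wall. It also follows that the winding number
\begin{equation}
w=\frac1{2\pi}\oint_{\partial\Sigma}d\arg v\in\mathbb Z
\end{equation}
is well defined. It is gauge invariant, and the component $u$ winds $w-1$ times. In a circular cylinder with an axially symmetric field, $w=m+1=\mu_m+1/2$.

Let $g(Z)$ be holomorphic in $\Sigma$ and smooth up to the wall. Green's formula and Eq.~\eq{eq:X} give
\begin{equation}
\int_\Sigma\bigl(q|u|^2+p|v|^2\bigr)|g|^2\,d^2x
=\oint_{\partial\Sigma}|gu|^2\,dl+\int_\Sigma X\,\Delta|g|^2\,d^2x
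\leqslant\oint_{\partial\Sigma}|gu|^2\,dl ,
\label{eq:weight}
\end{equation}
because $X\leqslant0$ and $\Delta|g|^2\geqslant0$.

We will also need charge conjugation. The map $(u,v)\to(\bar v,\bar u)$ preserves the form of Eq.~\eq{eq:Dirac} and acts as
\begin{equation}
\varepsilon\to-\varepsilon,\qquad b\to-b,\qquad w\to1-w .
\label{eq:C}
\end{equation}

\subsection{Ordering of the edge states}
\label{sec:order}

Consider two edge states $(u,v)$ and $(u',v')$ with levels $\varepsilon<\varepsilon'$, so that $p'<p$ and $q<q'$. We show that their winding numbers satisfy
\begin{equation}
w<w' .
\label{eq:order}
\end{equation}

Suppose that $w\geqslant w'$, and fix $Z_0\in\Sigma$. On the wall we can write $u/u'=(Z-Z_0)^{w-w'}e^F$ with a smooth single-valued complex function $F$. The harmonic extension of $F$ into $\Sigma$ has the form $F_1+\bar F_2$, where $F_1$ and $F_2$ are holomorphic and smooth up to the wall. The functions
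\begin{equation}
g'=(Z-Z_0)^{w-w'}e^{F_1},\qquad g=e^{-F_2}
\end{equation}
are then holomorphic, and $g'u'=\bar gu$ on the wall.

Put $U=g'u'$ and $V=\bar gv$. Then $D_+U=p'g'v'$ and $D_-V=q\bar gu$ in $\Sigma$, and $V=e^{i\vartheta}U$ on the wall. Integrating Eq.~\eq{eq:Leibniz} over $\Sigma$ we get
\begin{align}
\oint|U|^2dl&=\int\Bigl(p'\,\overline{g'v'}\,\bar gv+q\,\overline{g'u'}\,\bar gu\Bigr)d^2x\nonumber\\
&\leqslant\frac12\int\bigl(q|u'|^2+p'|v'|^2\bigr)|g'|^2d^2x+\frac12\int\bigl(q|u|^2+p'|v|^2\bigr)|g|^2d^2x .
\end{align}
Replace $q$ by $q'$ in the first integral and $p'$ by $p$ in the second. This increases the right side strictly. By Eq.~\eq{eq:weight}, each of the resulting integrals is at most $\oint|U|^2dl$. We arrive at $\oint|U|^2dl<\oint|U|^2dl$, a contradiction. This proves Eq.~\eq{eq:order} and completes statement (i).

\section{Winding number, mass and magnetic flux}
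\label{sec:bound}

We now bound $w$ from above. To do so we write $w$ as the flux of a vector field through the wall and estimate the divergence of this field pointwise.

\subsection{Phase gradients}

Since $u\neq0$ on the wall, there is a holomorphic function $g$ without zeros such that $|gu|=1$ on the wall. Indeed, $\ln|g|$ is the harmonic extension of $-\ln|u|$. Define
\begin{equation}
U=gu,\qquad V=\bar gv,\qquad s=q|U|^2,\qquad t=p|V|^2 .
\end{equation}
The function $V$ has winding number $w$, and Eq.~\eq{eq:weight} gives
\begin{equation}
(s,t)\big|_{\partial\Sigma}=(q,p),\qquad \int_\Sigma(s+t)\,d^2x\leqslant L .
\label{eq:norm}
\end{equation}
The geometry of $\Sigma$ enters the estimate only through this inequality.

Let $\mathsf J$ be the rotation by $+\pi/2$, and introduce
\begin{equation}
{\bs P}_0=\mathsf J({\bs\nabla}\arg U-{\bs a}),\qquad {\bs P}_1=-\mathsf J({\bs\nabla}\arg V-{\bs a}),
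\label{eq:P}
\end{equation}
defined where $U\neq0$ and $V\neq0$, respectively. They satisfy
\begin{equation}
{\rm div}\,{\bs P}_0=b,\qquad {\rm div}\,{\bs P}_1=-b,\qquad
\oint_{\partial\Sigma}{\bs P}_1\cdot{\bs n}\,dl=2\pi w-\int_\Sigma b\,d^2x .
\label{eq:divP}
\end{equation}

The Dirac equation gives $D_+U/U=p\,v/u$ and $\overline{D_-V/V}=q\,\bar u/\bar v$. Both right sides have the phase of $\bar uv$. We read these complex equations as vector equations, with multiplication by $i$ acting as $\mathsf J$. In terms of the unit vector ${\bs d}={\bs j}/|{\bs j}|$ they become
\begin{equation}
{\bs P}_0=\nu\sqrt{t/s}\;{\bs d}-\tfrac12{\bs\nabla}\ln s,\qquad
{\bs P}_1=\nu\sqrt{s/t}\;{\bs d}-\tfrac12{\bs\nabla}\ln t .
\label{eq:Pd}
\end{equation}

\subsection{Choice of the weights}
\label{sec:weights}

We will combine ${\bs P}_0$ and ${\bs P}_1$ with weights $\eta_0(s,t)$ and $\eta_1(s,t)$. Fix a number $\kappa$ with
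\begin{equation}
0<\kappa<1,\qquad \kappa\leqslant p/q,
\label{eq:kappa}
\end{equation}
and set
\begin{equation}
c_1=\frac{2p}{1-\kappa^2},\qquad c_0=\kappa c_1,\qquad s_*=\frac p\kappa .
\end{equation}
For $0\leqslant t<s$ let
\begin{equation}
N_0=\frac{2st^2}{s^2-t^2},\qquad N_1=\frac{2s^2t}{s^2-t^2}.
\end{equation}
Both functions increase with $t$, and $(N_0,N_1)=(c_0,c_1)$ at $(s,t)=(s_*,p)$. The inverse relations are
\begin{equation}
s=\frac{N_1^2-N_0^2}{2N_0},\qquad t=\frac{N_1^2-N_0^2}{2N_1}.
\label{eq:inverse}
\end{equation}

Let $\mathcal C$ be the curve in the $(s,t)$ quadrant formed by two arcs. On the first arc $N_0=c_0$, while $N_1$ grows from $c_0$ to $c_1$. On the second arc $N_1=c_1$, while $N_0$ falls from $c_0$ to $0$. By Eq.~\eq{eq:inverse}, both $s$ and $t$ increase along $\mathcal C$. The curve starts at the origin, passes through $(s_*,p)$ and goes to $s=\infty$. Moreover, $N_1=t+\sqrt{t^2+c_0^2}$ on the first arc and $N_0=\sqrt{s^2+c_1^2}-s$ on the second.

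We divide the quadrant into four regions and define
\begin{equation}
\begin{array}{l|l|l|l}
&\text{region}&\eta_0&\eta_1\\ \hline
\text{I}&\text{on or below }\mathcal C&c_0-N_0&N_1\\
\text{II}&\text{above }\mathcal C,\ t\leqslant p&0&t+\sqrt{t^2+c_0^2}\\
\text{III}&\text{above }\mathcal C,\ s\geqslant s_*&c_0+s-\sqrt{s^2+c_1^2}&c_1\\
\text{IV}&s\leqslant s_*,\ t\geqslant p&0&c_1
\end{array}
\label{eq:eta}
\end{equation}
Region I is the set where $t<s$, $N_0\leqslant c_0$ and $N_1\leqslant c_1$. The formulas agree on common borders, so the weights are locally Lipschitz away from the origin. They obey
\begin{equation}
0\leqslant\eta_0\leqslant c_0,\qquad 0\leqslant\eta_1\leqslant c_1,\qquad
\eta_0+\eta_1\to c_0\quad\text{as }(s,t)\to(0,0).
\label{eq:range}
\end{equation}
The last property holds because $N_1-N_0=2st/(s+t)$. By Eqs.~\eq{eq:norm} and \eq{eq:kappa}, the wall is mapped into region IV.

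The essential property of these weights is the inequality
\begin{equation}
Q\equiv{\bs\nabla}\eta_0\cdot{\bs P}_0+{\bs\nabla}\eta_1\cdot{\bs P}_1\leqslant\nu^2(s+t),
\label{eq:Q}
\end{equation}
which holds almost everywhere in $\Sigma$. We check it region by region at points where $st\neq0$. The remaining points have measure zero: common zeros are isolated, and a component that vanishes alone has a nonzero gradient by Eq.~\eq{eq:Dirac}.

In region I write $s=e^{\gamma+f}$ and $t=e^{\gamma-f}$, with $f>0$. Then $\eta_0=c_0-\chi_-+\chi_+$ and $\eta_1=\chi_-+\chi_+$, where
\begin{equation}
\chi_-=\frac{st}{s-t}=\frac{e^\gamma}{2\sinh f},\qquad \chi_+=\frac{st}{s+t}=\frac{e^\gamma}{2\cosh f}.
\end{equation}
Hence $Q={\bs\nabla}\chi_-\cdot({\bs P}_1-{\bs P}_0)+{\bs\nabla}\chi_+\cdot({\bs P}_1+{\bs P}_0)$. Introduce the vectors
\begin{equation}
{\bs\xi}_1=\frac{{\bs\nabla}f}{\sinh f},\qquad {\bs\xi}_2=\frac{{\bs\nabla}\gamma}{\cosh f}-2\nu{\bs d}.
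\end{equation}
Using Eq.~\eq{eq:Pd} we find
\begin{align}
{\bs P}_1-{\bs P}_0&=\sinh f\,({\bs\xi}_1+2\nu{\bs d}),&
{\bs\nabla}\chi_-&=\chi_-\cosh f\,({\bs\xi}_2+2\nu{\bs d}-{\bs\xi}_1),\nonumber\\
{\bs P}_1+{\bs P}_0&=-\cosh f\;{\bs\xi}_2,&
{\bs\nabla}\chi_+&=\chi_+\cosh f\,({\bs\xi}_2+2\nu{\bs d}-\tanh^2\!f\;{\bs\xi}_1).
\end{align}
Both $\chi_-\sinh f\cosh f$ and $\chi_+\cosh^2f$ equal $(s+t)/4$. The terms linear in ${\bs d}$ cancel in $Q$, leaving
\begin{equation}
Q=\frac{s+t}4\Bigl[4\nu^2-{\bs\xi}_1^2-{\bs\xi}_2^2+(1+\tanh^2\!f)\,{\bs\xi}_1\cdot{\bs\xi}_2\Bigr].
\end{equation}
Since $1+\tanh^2f<2$, the quadratic form in ${\bs\xi}_1$ and ${\bs\xi}_2$ is nonpositive. Equation~\eq{eq:Q} follows.

In region II, $\eta_0=0$ and $\eta_1$ depends only on $t$, with $1\leqslant d\eta_1/dt<2$. Setting ${\bs\xi}=\frac12{\bs\nabla}\ln t$ and maximizing over ${\bs\xi}$, we get
\begin{equation}
Q=2t\,\frac{d\eta_1}{dt}\;{\bs\xi}\cdot\Bigl(\nu\sqrt{s/t}\;{\bs d}-{\bs\xi}\Bigr)\leqslant\frac{\nu^2s}2\,\frac{d\eta_1}{dt}\leqslant\nu^2s .
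\end{equation}
In region III, $\eta_1$ is constant and $0<d\eta_0/ds<1$, so the same argument gives $Q\leqslant\nu^2t/2$. In region IV, $Q=0$. On the preimage of a border between two regions, the gradients given by the two formulas coincide almost everywhere. This establishes Eq.~\eq{eq:Q}.

\subsection{Flux balance}

Consider the vector field
\begin{equation}
{\bs Y}=\eta_0{\bs P}_0+\eta_1{\bs P}_1 .
\end{equation}
The weights remove the singularities at points where only one component vanishes. Near a zero of $U$ with $V\neq0$ we are in region II or IV, so $\eta_0=0$. Near a zero of $V$ with $U\neq0$ we are in region I. There $\eta_1$ equals $t$ times a smooth function, and $t{\bs P}_1=-p\,\mathsf J\,{\rm Im}(\bar V{\bs D}V)$ is smooth. Thus ${\bs Y}$ is locally Lipschitz away from the common zeros of $U$ and $V$. These zeros are finite in number, because they are isolated and none lies on the wall.

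Next we show that the outward flux of ${\bs Y}$ through a circle of radius $r\to0$ around a common zero of order $\ell$ tends to
\begin{equation}
-2\pi\ell c_0<0 .
\label{eq:sink}
\end{equation}
There are three cases in Eq.~\eq{eq:zeros}.
\begin{itemize}
\item If $C_0C_1\neq0$, the radial components of both ${\bs P}_0$ and ${\bs P}_1$ equal $-\ell/r+O(1)$, and $\eta_0+\eta_1\to c_0$ by Eq.~\eq{eq:range}.
\item If $C_0=0$, then $s<t$ near the zero, which places us in region II. So $\eta_0=0$ and $\eta_1\to c_0$, and the radial component of ${\bs P}_1$ is $-\ell/r+O(1)$.
\item If $C_1=0$, then $t/s\to0$, which places us in region I. So $\eta_1{\bs P}_1\to0$ and $\eta_0\to c_0$, and the radial component of ${\bs P}_0$ is $-\ell/r+O(1)$.
\end{itemize}
Each case gives Eq.~\eq{eq:sink}.

We apply the divergence theorem to ${\bs Y}$ in $\Sigma$ with small disks around the common zeros removed. On the wall ${\bs Y}=c_1{\bs P}_1$, and in the interior ${\rm div}\,{\bs Y}=Q+(\eta_0-\eta_1)b$. We use Eqs.~\eq{eq:divP} and \eq{eq:Q}, shrink the disks, and drop the negative contributions~\eq{eq:sink}. The result is
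\begin{equation}
2\pi wc_1\leqslant\nu^2\int_\Sigma(s+t)\,d^2x+\int_\Sigma(c_1-\eta_1+\eta_0)\,b\,d^2x .
\end{equation}
The factor in front of $b$ lies between $0$ and $c_0+c_1$. Using Eq.~\eq{eq:norm} and dividing by $c_1$, we obtain
\begin{equation}
2\pi w\leqslant(1+\kappa)\left[\frac{1-\kappa}2\,qL+2\pi\Phi_+\right]
\label{eq:master}
\end{equation}
for every edge level and every $\kappa$ allowed by Eq.~\eq{eq:kappa}.

For $\varepsilon>0$ we take $\kappa=p/q$. Then $(1-\kappa)q/2=\varepsilon$ and $1+\kappa=2|M|/(|M|+\varepsilon)$, so Eq.~\eq{eq:master} becomes Eq.~\eq{eq:main}. For $\varepsilon\leqslant0$ we let $\kappa\to1$ and get $w\leqslant2\Phi_+$. Together with the charge conjugates~\eq{eq:C}, these results read
\begin{align}
\pi w\left(1+\frac{\varepsilon_+}{|M|}\right)&\leqslant\varepsilon_+L+2\pi\Phi_+,\nonumber\\
\pi(1-w)\left(1+\frac{\varepsilon_-}{|M|}\right)&\leqslant\varepsilon_-L+2\pi\Phi_-,
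\label{eq:both}
\end{align}
where $\varepsilon_\pm=\max(\pm\varepsilon,0)$. Finally, we may let $\kappa\to0$ in Eq.~\eq{eq:master} and use $q<2|M|$. This estimate and its conjugate give
\begin{equation}
1-\frac{|M|L}{2\pi}-\Phi_-<w<\frac{|M|L}{2\pi}+\Phi_+ .
\label{eq:window}
\end{equation}

\section{Edge spectrum and thermodynamics}
\label{sec:spectrum}

\subsection{Zero magnetic field}

At $B=0$, Eq.~\eq{eq:both} gives $w\geqslant1$ for $\varepsilon\geqslant0$ and $w\leqslant0$ for $\varepsilon\leqslant0$. Hence no edge level vanishes. By Eq.~\eq{eq:C} the levels come in pairs $\pm\varepsilon_n$, with $0<\varepsilon_1<\varepsilon_2<\dots$. By Eq.~\eq{eq:order} the level $\varepsilon_n$ has $w\geqslant n$. Equation~\eq{eq:main} then yields Eq.~\eq{eq:zero}.

Since $\varepsilon_n<|M|$, Eq.~\eq{eq:zero} implies that the $n$th pair can exist only if
\begin{equation}
|M|>\frac{2\pi n}L .
\label{eq:threshold}
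\end{equation}
Whenever it exists, its mass satisfies
\begin{equation}
\varepsilon_n\geqslant\frac{\pi n}{L-\pi n/|M|}>\frac{\pi n}L .
\end{equation}
The total number of edge levels is therefore bounded by
\begin{equation}
\mathcal N\leqslant2\left\lceil\frac{|M|L}{2\pi}\right\rceil-2 ,
\label{eq:count0}
\end{equation}
where $\lceil\cdot\rceil$ denotes rounding up. For $n=1$ the threshold condition also follows from the stronger area bound of Ref.~\cite{DMS}.

\subsection{Effects of magnetic field}

Let $0\leqslant\varepsilon_1<\varepsilon_2<\dots$ now denote the nonnegative edge levels in an arbitrary field. The second line of Eq.~\eq{eq:both} shows that the lowest of them has $w\geqslant1-\lfloor2\Phi_-\rfloor$, where $\lfloor\cdot\rfloor$ denotes rounding down. Equations~\eq{eq:order} and \eq{eq:main} then give
\begin{equation}
\pi\bigl(n-\lfloor2\Phi_-\rfloor\bigr)\left(1+\frac{\varepsilon_n}{|M|}\right)\leqslant\varepsilon_nL+2\pi\Phi_+ .
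\label{eq:field}
\end{equation}
The negative levels obey the same bound on $|\varepsilon|$ with $\Phi_+$ and $\Phi_-$ interchanged. If $eB\geqslant0$ everywhere, Eq.~\eq{eq:field} implies
\begin{equation}
\varepsilon_n\geqslant\frac{2\pi}L\left(\frac n2-\frac{\phi_B}{\phi_0}\right),
\label{eq:fieldsimple}
\end{equation}
whatever the mass, the shape and the profile of the field.

Different levels have different winding numbers. Counting the integers allowed by Eq.~\eq{eq:window}, we find
\begin{equation}
\mathcal N\leqslant\left\lceil\frac{|M|L}{2\pi}+\Phi_+\right\rceil+\left\lceil\frac{|M|L}{2\pi}+\Phi_-\right\rceil-2 .
\label{eq:count}
\end{equation}
Counting those allowed by Eq.~\eq{eq:both}, we find that the number of edge levels of mass at most $\mathcal E$ satisfies
\begin{equation}
\mathcal N(\mathcal E)\leqslant\frac{2\mathcal EL}\pi+2(\Phi_++\Phi_-).
\label{eq:NE}
\end{equation}

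\subsection{Optimality of the bounds}

{\it The circular cylinder.} At $B=0$ the edge states in a disk of radius $R$ are~\cite{CG}
\begin{equation}
u=I_m(\nu r)e^{im\varphi},\qquad v=\frac\nu p\,I_{m+1}(\nu r)e^{i(m+1)\varphi}.
\end{equation}
With $\tau=I_{m+1}(\nu R)/I_m(\nu R)$, the boundary condition reads $p=\nu\tau$. Equivalently,
\begin{equation}
|M|=\frac\nu2\left(\frac1\tau+\tau\right),\qquad \varepsilon=\frac\nu2\left(\frac1\tau-\tau\right).
\label{eq:disk}
\end{equation}
For $m\geqslant0$ the first expression tends to $(m+1)/R$ as $\nu\to0$ and to infinity as $\nu\to\infty$. So there is a positive level with $w=n$ for each integer $1\leqslant n<|M|R$. Since $L=2\pi R$, the circle attains the bound~\eq{eq:count0} for every $M$, and it attains all the thresholds~\eq{eq:threshold}. As $|M|$ decreases to $n/R$, Eq.~\eq{eq:zero} and the condition $\varepsilon_n<|M|$ force $\varepsilon_n\to n/R$. In this limit Eq.~\eq{eq:zero} becomes an equality.

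{\it A chain of $n$ cylinders.} Place $n$ disks of radius $R$ in a row with gaps of size $\delta$. Join neighbors by smooth necks that modify the disks only within a distance $O(\delta)$ of the points of closest approach. The resulting region is simply connected, and its perimeter tends to $L=2\pi nR$ as $\delta\to0$.

Let $\psi_i$ be the edge state of the $i$th disk with $m=0$, and let $\varepsilon^\circ>0$ be its level. Multiply $\psi_i$ by a real cutoff $\lambda$ that vanishes within a distance $O(\delta)$ of the necks, equals one beyond the distance $\sqrt\delta$, and varies logarithmically in between. Then
\begin{equation}
\int|{\bs\nabla}\lambda|^2d^2x=O\!\left(\frac1{|\ln\delta|}\right).
\end{equation}
The $n$ spinors $\lambda\psi_i$ have disjoint supports and satisfy the MIT condition on the new wall. Moreover,
\begin{equation}
(H_\perp-\varepsilon^\circ)\lambda\psi_i=-i({\bs\alpha}_\perp\cdot{\bs\nabla}\lambda)\psi_i
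\end{equation}
tends to zero in norm. By the spectral theorem, the chain has at least $n$ levels within $o(1)$ of $\varepsilon^\circ$. Hence $\varepsilon_n\leqslant\varepsilon^\circ+o(1)$.

For $m=0$ and $\nu R\gg1$ one has $\tau=1-(2\nu R)^{-1}-(8\nu^2R^2)^{-1}+O\bigl((\nu R)^{-3}\bigr)$. Equation~\eq{eq:disk} then gives
\begin{equation}
\frac1{\varepsilon^\circ}+\frac1{|M|}=2R+O\!\left(\frac1{M^2R}\right)=\frac L{\pi n}+O\!\left(\frac n{M^2L}\right).
\end{equation}
Thus, for every $n$, neither the constant $\pi$ nor the coefficient of $1/|M|$ in Eq.~\eq{eq:zero} can be improved.

The same construction works in a uniform field with $eB>0$ and total flux $\Phi_+<n/2$. Each disk then carries the flux $\Phi_+/n<1/2$. Its $m=0$ level has $w=1$, so it is positive by Eq.~\eq{eq:both}. By Eq.~\eq{eq:CG} it tends to $(1/2-\Phi_+/n)/R$ as $M\to-\infty$. This is the right side of Eq.~\eq{eq:fieldsimple}, so the flux term is optimal as well. Statement (iii) is proved.

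\subsection{Thermodynamic potential}

In a static cylinder at temperature $T$ and zero chemical potential, the edge states contribute $\mathcal F=-\sum_\varepsilon G(|\varepsilon|)$ to the thermal free energy per unit height. Here
\begin{equation}
G(\mathcal E)=2T\int\frac{dk_z}{2\pi}\ln\Bigl(1+e^{-\sqrt{k_z^2+\mathcal E^2}/T}\Bigr).
\end{equation}
The function $G$ decreases, with $G(0)=\pi T^2/6$ and $\int_0^\infty G\,d\mathcal E=\frac34\zeta(3)T^3$. Writing $-\mathcal F=-\int_0^\infty\mathcal N(\mathcal E)\,G'(\mathcal E)\,d\mathcal E$ and using Eq.~\eq{eq:NE}, we obtain
\begin{equation}
0\leqslant-\mathcal F\leqslant\frac{3\zeta(3)}{2\pi}\,LT^3+\frac\pi3\,(\Phi_++\Phi_-)\,T^2 .
\label{eq:F}
\end{equation}
This bound depends neither on $M$ nor on any feature of the cross section other than its perimeter.

\section{Conclusions}
\label{sec:concl}

We have extended the description of the edge states of Ref.~\cite{CG} from the circular cylinder in a uniform field to any smooth simply connected cross section in any axial field. The results hold at finite fermion mass and for all edge levels.

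\begin{enumerate}
\item {\it A winding number replaces the angular momentum.} Edge states do not vanish on the wall. Their levels are nondegenerate and strictly ordered by $w$, Eq.~\eq{eq:order}.

\item {\it The perimeter bounds every edge mass.} At zero field $1/\varepsilon_n+1/|M|\leqslant L/(\pi n)$. Both constants are optimal for each $n$.

\item {\it The circle has the most edge states.} At zero field and given perimeter it maximizes their number for every $M<0$, Eq.~\eq{eq:count0}. Its thresholds $|M|=2\pi n/L$ are the lowest possible.

\item {\it The field enters the bounds only through its flux.} Equations~\eq{eq:field} and \eq{eq:count} hold for every profile, including profiles that change sign. The coefficient of $\Phi_+$ in Eq.~\eq{eq:field} is optimal.

\item {\it The thermal contribution of the edge is bounded uniformly} in the mass and in the shape, Eq.~\eq{eq:F}.
\end{enumerate}

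Three questions remain open. We have shown that Eq.~\eq{eq:zero} is optimal at threshold and at large $|M|$, but we have not found the exact infimum of $\varepsilon_n$ at intermediate masses. We expect it to be given by $n$ equal disks. Our proof does not cover cross sections with holes, because $X$ may take different values on different walls. Finally, we have not treated the rotation of a noncircular wall. For a circular wall and an axially symmetric field, rotation with frequency $\Omega$ only shifts the energies by $-\Omega\mu_m$, so the bounds on the masses apply unchanged.

\begin{thebibliography}{99}

\bibitem{CG} M.~N. Chernodub and S.~Gongyo, Phys. Rev. D {\bf 96}, 096014 (2017), arXiv:1706.08448.

\bibitem{AW} V.~E. Ambru\c{s} and E.~Winstanley, Phys. Rev. D {\bf 93}, 104014 (2016).

\bibitem{ALR} N.~Arrizabalaga, L.~Le~Treust and N.~Raymond, Commun. Math. Phys. {\bf 354}, 641 (2017), arXiv:1607.02603.

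\bibitem{MOP} A.~Moroianu, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, Commun. Math. Phys. {\bf 374}, 1963 (2020), arXiv:1811.03340.

\bibitem{DMS} J.~Duran, A.~Mas and T.~Sanz-Perela, ``A connection between quantum dot Dirac operators and $\bar\partial$-Robin Laplacians in the context of shape optimization problems,'' arXiv:2507.18698.

\bibitem{BFSVgap} R.~D. Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch, Math. Phys. Anal. Geom. {\bf 20}, 11 (2017), arXiv:1601.06607.

\bibitem{AQ} H.~Ammari and J.~Qiu, ``On the Dirac Faber--Krahn conjecture,'' arXiv:2610.08665.

\bibitem{BLRS} J.-M. Barbaroux, L.~Le~Treust, N.~Raymond and E.~Stockmeyer, ``On the Dirac bag model in strong magnetic fields,'' arXiv:2007.03242.

\bibitem{ABLO} P.~R.~S. Antunes, R.~D. Benguria, V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, Commun. Math. Phys. {\bf 386}, 781 (2021), arXiv:2003.04061.

\bibitem{Zhang} Y.~Zhang, ``Upper bounds for the number of zeros of Dirac eigenspinors on planar domains with infinite mass boundary conditions,'' arXiv:2611.35629.

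\bibitem{Bog} E.~B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).

\bibitem{HPS} J.~Hersch, L.~E. Payne and M.~M. Schiffer, Arch. Ration. Mech. Anal. {\bf 57}, 99 (1974).

\bibitem{GP} A.~Girouard and I.~Polterovich, Funct. Anal. Appl. {\bf 44}, 106 (2010).

\bibitem{BFSVsa} R.~D. Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch, Ann. Henri Poincar\'e {\bf 18}, 1371 (2017).

\bibitem{Baer} C.~B\"ar, Commun. Math. Phys. {\bf 188}, 709 (1997).

\end{thebibliography}

\end{document}
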